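\documentclass{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A weighted Kosniowski inequality]{A weighted Kosniowski inequality for circle actions on unitary manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kosniowski conjectured that a non-bounding unitary $S^1$-manifold with isolated fixed points has at least linearly many of them, in terms of its dimension. We prove such an inequality for every action, provided that each weight is counted according to its size. This gives a linear bound when the weights are comparable. We also obtain a linear bound when there are boundedly many distinct weights, and a bound of order $n/\sqrt{\log n}$ in dimension $2n$ when the isotropy groups are totally ordered.

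These are partial results. The conjecture for arbitrary weights is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

The fixed point formula of Atiyah and Bott \cite{ab} places strong restrictions on the weights of a circle action. Kosniowski \cite{kos} conjectured that if a closed unitary $S^1$-manifold $M$ of dimension $2n$ has only isolated fixed points and is not a boundary, then the number $N$ of fixed points is bounded below by a linear function of the dimension. The function he suggested was $\frac14\dim M$. The question is also posed for manifolds which do not bound equivariantly (see e.g. \cite{lm}), and we work in this generality.

The published bounds which we know, and which grow with $n$, need extra hypotheses. For almost complex manifolds, Hattori \cite{hat} obtained $N\geq n+1$ when $c_1^n[M]\neq0$. Further bounds under conditions on Chern classes are due to Pelayo and Tolman \cite{pt} and to Li and Liu \cite{ll}. Semifree actions have exponentially many fixed points (see \cite{tw} for the symplectic case). L\"u and Tan \cite{lt} proved $N\geq\lceil n/2\rceil+1$ for unitary manifolds which carry an effective action of $T^n$ and do not bound equivariantly. Divisibility properties of $N$ were found by Godinho, Pelayo and Sabatini \cite{gps}.

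We consider two questions in this paper. (1) Is there a form of Kosniowski's inequality which holds for all unitary circle actions, with no hypothesis on Chern classes or on the signs of the fixed points? (2) For which sets of weights does $N$ grow linearly, or almost linearly, with $n$?

Write $w_{p,1},\dots,w_{p,n}$ for the weights at a fixed point $p$. We call $p$ \emph{essential} if the signs of all the fixed points with the same weights as $p$ have non-zero sum. A manifold which does not bound equivariantly has an essential fixed point. Our answer to the first question is

\begin{thm}\label{ta}
Let $M$ be a closed unitary $S^1$-manifold of dimension $2n>0$ with exactly $N$ fixed points, and let $W$ be the largest absolute value of a weight. Then at every essential fixed point $p$,
$$\sum_{i=1}^n|w_{p,i}|\leq 2(N-1)W.$$
Equivalently, if $\bar w_p$ is the mean of $|w_{p,1}|,\dots,|w_{p,n}|$, then
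$$N\geq 1+\frac{\dim M}{4}\cdot\frac{\bar w_p}{W}.$$
\end{thm}

Equality holds for $S^6$. The theorem gives a linear bound for any class of actions in which $W/\bar w_p$ is bounded. The next result applies to weights of very different sizes.

\begin{thm}\label{tb}
Let $M$ be a closed unitary $S^1$-manifold of dimension $2n>0$ with exactly $N$ fixed points. Suppose that $M$ does not bound equivariantly.
\begin{enumerate}
\item If at most $s$ distinct integers occur as weights, then
$$n\leq(s-1)(N-1).$$
\item If any two distinct absolute values of weights differ by a factor of at least $2$, then
$$n\leq\Big(2\Big\lceil\sqrt{\log_2 2n}\,\Big\rceil+1\Big)(N-1).$$
This holds in particular when the isotropy groups of the action are totally ordered by inclusion.
\end{enumerate}
\end{thm}

For a torus, the lengths of the weights may be measured by any Euclidean norm.

\begin{thm}\label{tc}
Let $M$ be a closed unitary $T^r$-manifold of dimension $2n>0$ with exactly $N$ fixed points, which does not bound equivariantly. Suppose that, for some Euclidean norm on $\mathbb{R}^r$, every weight has length between $1$ and $K$. Then
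$$n\leq 2K(N-1)\sqrt{\pi\ln 2n}.$$
\end{thm}

The proofs are short. We insert into the fixed point formula a product of differences which isolates one tangent representation. This device is classical. It was used with line bundles by Petrie \cite{pet} and Hattori \cite{hat}, and with the first Chern class in \cite{pt, ll}. We apply it to the tangent bundle itself, whose character separates any two distinct tangent representations.

The plan is as follows. In section 2, we derive a divisibility relation among the tangent characters. In section 3, we deduce the three theorems from it. In section 4, we extend Theorem \ref{ta} to spin manifolds, where its constant is optimal for every $N\geq3$. The examples are computed in the appendix.

\section{Tangent characters of unitary manifolds}

In this section, we first recall the fixed point data of a unitary action and the integrality theorem which they satisfy. We then prove the divisibility relation.

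\subsection{Fixed point data}

Let $G=T^r$, and write its representation ring as
$$R=\mathbb{Z}[t_1^{\pm1},\dots,t_r^{\pm1}].$$
A \emph{unitary $G$-manifold} is a smooth $G$-manifold $M$ with an invariant complex structure on $TM\oplus\mathbb{R}^{2l}$ for some $l$, where $G$ acts trivially on $\mathbb{R}^{2l}$. We assume that $M$ is closed, that $\dim M=2n>0$, and that there are exactly $N<\infty$ fixed points.

At a fixed point $p$, the space $T_pM$ is the non-trivial part of the complex representation $T_pM\oplus\mathbb{R}^{2l}$. It is therefore a complex representation, with non-zero weights $w_{p,i}\in\mathbb{Z}^r$. Put $\epsilon_p=1$ if its complex orientation agrees with the orientation of $M$, and $\epsilon_p=-1$ otherwise. Define
$$\chi_p=\sum_{i=1}^n t^{w_{p,i}},\qquad \lambda_p=\prod_{i=1}^n(1-t^{-w_{p,i}}).$$
The character $\chi_p$ determines the weights with their multiplicities, so it determines $\lambda_p$.

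\begin{defn}
The multiplicity of a fixed point $p$ is $a_p=\sum_{q:\,\chi_q=\chi_p}\epsilon_q$. We call $p$, and also $\chi_p$, essential if $a_p\neq0$.
\end{defn}

A theorem of Hamrick and Ossa \cite{ho} states that, for a torus, the equivariant unitary bordism class of $M$ is determined by the bordism class of its fixed set together with the normal bundle. If there is no essential fixed point, then the fixed points cancel in pairs, and so $M$ bounds equivariantly. Thus the manifolds in Theorems \ref{tb} and \ref{tc} have an essential fixed point. This is the only way in which the non-bounding hypothesis is used.

\subsection{A divisibility relation}

The unitary structure determines an equivariant spin$^c$ structure. The fixed point formula \cite{ab} for the Dirac operator twisted by $E\in K_G(M)$ gives
\begin{equation}\label{eab}
\sum_q\epsilon_q\frac{E_q}{\lambda_q}\in R,
\end{equation}
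where $q$ runs over the fixed points and $E_q\in R$ is the restriction of $E$ to $q$.

\begin{prop}\label{pdiv}
Let $p$ be an essential fixed point. Let $\chi^{(1)},\dots,\chi^{(k)}$ be the distinct essential characters other than $\chi_p$, and put $D_j=\chi_p-\chi^{(j)}$. Then $k\leq N-1$, and there is a non-zero $F\in R$ such that
\begin{equation}\label{ediv}
a_p\prod_{j=1}^kD_j=\lambda_p\,F.
\end{equation}
\end{prop}

\begin{proof}
The bound on $k$ is clear. The class $\tau=[TM\oplus\mathbb{R}^{2l}]-l\in K_G(M)$ restricts to $\chi_q$ at each fixed point $q$. Regard each $\chi^{(j)}$ as a class in $K_G(M)$, and put
$$E=\prod_{j=1}^k(\tau-\chi^{(j)}).$$
The quotient $E_q/\lambda_q$ depends only on $\chi_q$, so we may group the terms of \eqref{eab} by their tangent characters.

If a character is not essential, its group contributes zero because the signs add up to zero. The group of $\chi^{(j)}$ contributes zero because $E_q=0$ there. The only group left is that of $\chi_p$. Hence
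$$F=a_p\lambda_p^{-1}\prod_{j=1}^kD_j$$
lies in $R$. It is non-zero, since $R$ is a domain and $a_p,D_1,\dots,D_k$ are non-zero.
\end{proof}

\begin{remark}\label{rd}
Every exponent occurring in $D_j$ is a weight of the action. The coefficients of $D_j$ are integers whose absolute values add up to at most $2n$.
\end{remark}

\section{Bounds for the number of fixed points}

We compare the two sides of \eqref{ediv} in two ways, by their widths and by their orders of vanishing at the identity.

\subsection{Widths}

For $0\neq f=\sum_xf_xt^x\in R$ and $\xi\in(\mathbb{R}^r)^*$, define
$$\wid_\xi(f)=\max_{f_x\neq0}\xi(x)-\min_{f_x\neq0}\xi(x)\geq0.$$

\begin{prop}\label{pwd}
With the notation of Proposition \ref{pdiv}, for every $\xi\in(\mathbb{R}^r)^*$,
$$\sum_{i=1}^n|\xi(w_{p,i})|\leq\sum_{j=1}^k\wid_\xi(D_j).$$
\end{prop}

\begin{proof}
Grade $R$ by giving $t^x$ the degree $\xi(x)$. Since $R$ is a domain, the top homogeneous part of a product is the product of the top parts, and the same holds for the bottom parts. Hence
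$$\wid_\xi(fg)=\wid_\xi(f)+\wid_\xi(g).$$
Moreover, $\wid_\xi(1-t^{-w})=|\xi(w)|$ for $w\neq0$. The result follows from \eqref{ediv} and $\wid_\xi(F)\geq0$.
\end{proof}

\subsection{Orders of vanishing}

Let $r=1$. For $0\neq D=\sum_xd_xt^x\in R$, denote by $\ord(D)$ its order of vanishing at $t=1$. Applying powers of $t\,\frac{d}{dt}$ at $t=1$, we see that
\begin{equation}\label{emom}
\sum_xd_xf(x)=0\quad\mbox{for every polynomial $f$ with }\deg f<\ord(D).
\end{equation}
The first part of the next lemma is a standard fact on sparse polynomials.

\begin{lemma}\label{lord}
Let $0\neq D=\sum_xd_xt^x\in R$, with $d_0=0$.
\begin{enumerate}
\item If $D$ has at most $s$ terms, then $\ord(D)\leq s-1$.
\item Suppose that any two distinct absolute values of exponents of $D$ differ by a factor of at least $2$, and that $\sum_x|d_x|\leq2^{m^2}$ for an integer $m\geq1$. Then $\ord(D)\leq2m+1$.
\end{enumerate}
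\end{lemma}

\begin{proof}
(1) There is a polynomial of degree at most $s-1$ which vanishes at all exponents of $D$ but one. The sum in \eqref{emom} is non-zero for this polynomial.

(2) Let $y_0>y_1>\dots>y_h$ be the absolute values of the exponents, and let $x_0$ be an exponent with $|x_0|=y_0$. Put
$$f(x)=(x+x_0)\prod_{i=1}^{\min(m,h)}(x^2-y_i^2).$$
Then $\deg f\leq2m+1$, $f(x_0)\neq0$ and $f(-x_0)=0$. By \eqref{emom}, it is enough to show that $\sum_xd_xf(x)\neq0$.

If $h\leq m$, then $f$ vanishes at every exponent except $x_0$, and we are done.

Suppose $h>m$. Any other exponent $x$ with $f(x)\neq0$ satisfies $|x|<y_m$. For such $x$ and for $1\leq i\leq m$, we have
$$|x+x_0|\leq2y_0,\qquad |x^2-y_i^2|\leq y_i^2,\qquad x_0^2-y_i^2\geq(4^i-1)y_i^2\geq2^{2i-1}y_i^2.$$
Since $\sum_{i=1}^m(2i-1)=m^2$, it follows that $|f(x)|\leq2^{-m^2}|f(x_0)|$. As $|d_{x_0}|\geq1$, we obtain
$$\Big|\sum_xd_xf(x)\Big|\geq\Big(1-(2^{m^2}-1)2^{-m^2}\Big)|f(x_0)|>0.$$
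This proves the lemma.
\end{proof}

\subsection{Main results}

We keep the notation of Proposition \ref{pdiv}.

\begin{proof}[Proof of Theorem \ref{ta}]
Take $\xi(x)=x$. By Remark \ref{rd}, the exponents of $D_j$ lie in $[-W,W]$, so $\wid_\xi(D_j)\leq2W$. Proposition \ref{pwd} gives
$$\sum_{i=1}^n|w_{p,i}|\leq2kW\leq2(N-1)W.$$
The left hand side equals $\frac12\bar w_p\dim M$, which gives the second form of the inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tb}]
Choose an essential fixed point $p$. Each factor of $\lambda_p$ has a simple zero at $t=1$. Hence \eqref{ediv} gives
\begin{equation}\label{eord}
n\leq\sum_{j=1}^k\ord(D_j).
\end{equation}
Both inequalities now follow from $k\leq N-1$, Remark \ref{rd} and Lemma \ref{lord}. For the second one, take $m=\lceil\sqrt{\log_22n}\,\rceil$.

For the last assertion, note that the action is linear near each fixed point. Thus, if $w$ is a weight, the cyclic subgroup of order $|w|$ is an isotropy group. If the isotropy groups are totally ordered, then of any two absolute values of weights one divides the other. Distinct values therefore differ by a factor of at least $2$.
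\end{proof}

\begin{proof}[Proof of Theorem \ref{tc}]
Choose an essential fixed point $p$, and let $\xi$ be a standard Gaussian linear form for the given norm. Then $\xi(w)$ is a centered Gaussian variable of variance $\|w\|^2$. Hence
\begin{equation}\label{eg1}
\mathbb{E}\sum_{i=1}^n|\xi(w_{p,i})|=\sqrt{2/\pi}\,\sum_{i=1}^n\|w_{p,i}\|\geq n\sqrt{2/\pi}.
\end{equation}
Let $S$ be the set of exponents of $D_j$. It has at most $2n$ elements, each of length at most $K$. For $\theta>0$, Jensen's inequality gives
$$\mathbb{E}\max_{x\in S}\xi(x)\leq\frac1\theta\ln\sum_{x\in S}\mathbb{E}\,e^{\theta\xi(x)}\leq\frac{\ln2n}{\theta}+\frac{\theta K^2}{2}.$$
For $\theta=\sqrt{2\ln2n}/K$, the right hand side is $K\sqrt{2\ln2n}$. The same bound holds for $-\xi$, so
\begin{equation}\label{eg2}
\mathbb{E}\wid_\xi(D_j)\leq2K\sqrt{2\ln2n}.
\end{equation}
Take expectations in Proposition \ref{pwd}. By \eqref{eg1} and \eqref{eg2},
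$$n\sqrt{2/\pi}\leq2K(N-1)\sqrt{2\ln2n},$$
which is the required inequality.
\end{proof}

\begin{remark}
Inequality \eqref{eord} holds for arbitrary weights. In general, however, we only have $\ord(D_j)\leq2n-1$ from Lemma \ref{lord}, and this gives no growth of $N$. This is where our argument falls short of the full conjecture.
\end{remark}

\section{The weighted inequality for spin manifolds}

Let $M$ be a closed spin manifold of dimension $2n>0$, with a smooth circle action having exactly $N$ fixed points. At a fixed point $p$, give $T_pM$ the invariant complex structure for which all the weights $w_{p,i}$ are positive. Let $\epsilon_p=\pm1$ compare its orientation with that of $M$. We now put
$$\chi_p=\sum_{i=1}^n(t^{w_{p,i}}+t^{-w_{p,i}}),\qquad\lambda_p=\prod_{i=1}^n(t^{w_{p,i}/2}-t^{-w_{p,i}/2}),$$
and we define $a_p$, essential fixed points and $W$ as before.

\begin{thm}\label{tspin}
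At every essential fixed point $p$ of $M$,
$$\sum_{i=1}^nw_{p,i}\leq2(N-1)W.$$
For each $N\geq3$, the factor $2(N-1)$ cannot be replaced by a smaller number.
\end{thm}

\begin{proof}
The action of the double cover of $S^1$ lifts to the spin structure. The fixed point formula for the twisted Dirac operator \cite{ab, ah} then gives
$$\sum_q\epsilon_q\frac{E_q}{\lambda_q}\in\mathbb{Z}[t^{\pm1/2}]\quad\mbox{for every }E\in K_{S^1}(M).$$
The class $\tau=[TM\otimes\mathbb{C}]$ restricts to $\chi_q$ at $q$, and $\chi_q$ again determines $\lambda_q$. So the proof of Proposition \ref{pdiv} yields \eqref{ediv} in the domain $\mathbb{Z}[t^{\pm1/2}]$. The width of $\lambda_p$ is $\sum_iw_{p,i}$, and each $D_j$ has width at most $2W$. This proves the inequality. Its optimality follows from the examples in section \ref{shp}.
\end{proof}

\section{Appendix}

\subsection{The six-sphere}

Give $S^6=G_2/SU(3)$ its invariant almost complex structure. For positive integers $a$ and $b$, a circle in $SU(3)$ acts with two fixed points. Both have sign $+1$, and their weights are
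$$(a,\,b,\,-a-b)\quad\mbox{and}\quad(-a,\,-b,\,a+b).$$
Here $W=a+b$ and $\sum_i|w_{p,i}|=2W$, so equality holds in Theorem \ref{ta}. When $a=b=1$, there are $s=4$ distinct weights and $n=3$. Equality then also holds in Theorem \ref{tb}(1).

\subsection{\label{shp}Quaternionic projective spaces}

Let $k\geq2$, and let $0<a_1<\dots<a_k<a_0$ be integers. The circle acts on the spin manifold $\mathbb{H}P^k$ by
$$t\cdot[q_0:\dots:q_k]=[t^{a_0}q_0:\dots:t^{a_k}q_k].$$
The fixed points are the $N=k+1$ coordinate points $p_0,\dots,p_k$. The weights at $p_i$ are the numbers $|a_j\pm a_i|$ with $j\neq i$.

Fix $a_1,\dots,a_k$ and take $a_0>3a_k$. Then $p_0$ is the only fixed point all of whose weights exceed $2a_k$, so it is essential. The weights at $p_0$ add up to $2ka_0$, while $W=a_0+a_k$. The ratio of these two numbers tends to $2k=2(N-1)$ as $a_0\to\infty$.

\end{document}
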